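\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\abar}{\bar{a}}
\newcommand{\bbar}{\bar{b}}
\newcommand{\cbar}{\bar{c}}
\newcommand{\dbar}{\bar{d}}
\newcommand{\ebar}{\bar{e}}
\newcommand{\mbar}{\bar{m}}
\newcommand{\xbar}{\bar{x}}
\newcommand{\ybar}{\bar{y}}
\newcommand{\QF}{\mathrm{QF}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\rtp}{\mathrm{rtp}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\Mon}{\mathfrak{C}}
\newcommand{\Ra}{\Rightarrow}

\begin{document}

\title{Decompositions of structures with few non-algebraic types}
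\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braunfeld and Laskowski characterized the mutually algebraic theories both by decompositions of their models and by a bound on the number of coordinate-wise non-algebraic types over models. We show that such a bound yields a decomposition for a single structure, whatever its theory: if at most $\mu$ such types are realized over each elementary substructure, then the structure splits into pieces of size at most $\mu$ over a base of size at most $\mu^+$. For quantifier-free types the optimal bound is $\mu^+$ or $\mu^{++}$, according as an instance of Chang's conjecture holds or fails. For theories, we show that it suffices to decompose the models of one cardinality, and we determine which sets can serve as the base, answering a question of Braunfeld and Laskowski.
\end{abstract}

\maketitle

\section{Introduction}

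Structure theorems in model theory are usually proved for all models of a theory at once. A bound on the number of types is imposed on every model, compactness turns it into information about formulas and forking, and this information is used to take the models apart. One may ask how much of the conclusion is due to the theory, and how much is already forced by the types realized in the structure being decomposed.

We study this for decompositions in which a structure is cut into a base and a family of small pieces, so that the type of a tuple over the base can be read off from its parts in the various pieces. Baldwin and Shelah \cite[Corollary 6.1.8]{BS} proved that the models of $T$ decompose in this way into elementary substructures exactly when the number of coordinate-wise non-algebraic types over a model has a bound independent of the model. Braunfeld and Laskowski \cite{BL} showed that both conditions amount to mutual algebraicity. They also showed that, for theories, nothing depends on the size of the pieces, on the formulas used, or on the demand for elementary substructures. These results involve all models of $T$. They do not apply, for instance, to a disjoint union of copies of $(\omega,<)$, which plainly decomposes although its theory is unstable.

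Our main result, Theorem \ref{thm:main}, makes no assumption on the theory. If $N$ realizes at most $\mu$ coordinate-wise non-algebraic types over each $M\preceq N$, where $\mu$ is at least the size of the language, then $N$ has a decomposition of the strongest kind, with pieces of size at most $\mu$ and a base of size at most $\mu^+$. Conversely, a decomposition of any kind gives such a bound in an expansion of $N$. None of the cardinals in the theorem can be lowered in general. If only quantifier-free types are counted, we find the optimal bound for every $\mu$, and it depends on Chang's conjecture (Theorem \ref{thm:qf}).

We also sharpen the main theorem of \cite{BL} for theories. When $T$ is not mutually algebraic, the proof there gives a model of size greater than $\beth_{\omega+1}(\kappa)$ with no decomposition into parts of size $\kappa$. We obtain one of size $\kappa^+$, the least possible (Theorem \ref{thm:one}). Finally, \cite{BL} asks which theories admit decompositions over the empty base. Theorems \ref{thm:base} and \ref{thm:fo} answer this over an arbitrary base $A$. For full types, the condition is that every formula be a boolean combination of mutually algebraic formulas with parameters in $A$.

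The generic types that replace compactness in our proof are an uncountable analogue of the array-supporting types of Laskowski and Terry \cite{LT}, who also form their products. The alternative between a commutative product and a long order is familiar from quasiminimal structures \cite{ITW, PT}.

\section{Preliminaries}

We write $|L|$ for the number of $L$-formulas, and $|T|=|L|$ for an $L$-theory $T$. Tuples are finite unless we say otherwise. The next two definitions follow \cite{BL}, except that there boundedness is a property of theories.

\begin{definition}
A set $\Delta$ of $L$-formulas is \emph{reasonable} if it includes the set $\QF$ of quantifier-free formulas and is closed under boolean combinations and permutations of variables. The set of all formulas is $\FO$. For $B\subseteq N$, the type $\tp_\Delta(\cbar/B)$ consists of the formulas $\phi(\xbar,\bbar)$ true of $\cbar$, with $\phi\in\Delta$ and $\bbar$ from $B$. We write $\cbar\equiv^\Delta_B\dbar$ for equality of these types, and $\rtp_\Delta(N,B)$ for the number of them realized by tuples from $N\setminus B$.

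An $L$-structure $N$ is \emph{$(\mu,\Delta)$-bounded} if $\mu\ge|L|$ and $\rtp_\Delta(N,M)\le\mu$ for all $M\preceq N$. In this notation $\Delta$ may be omitted when it is $\FO$.
\end{definition}

\begin{definition}
Let $A\subseteq N$, and let a set $F\subseteq N\setminus A$ be partitioned into \emph{pieces} $B_i$. The \emph{pattern} of a tuple from $F$ records which entries share a piece, and its \emph{blocks} are the resulting subtuples. For tuples without repetitions, $\cbar\sim_\Delta\dbar$ means that the patterns agree and corresponding blocks have the same $\Delta$-type over $A$. The partition is a \emph{$\Delta$-congruence over $A$} if $\cbar\sim_\Delta\dbar$ always implies $\cbar\equiv_A^\Delta\dbar$.

When $F=N\setminus A$, such a congruence is a \emph{$\Delta$-decomposition} of $N$ with \emph{base} $A$. It is a \emph{$\Delta$-model decomposition} if also $A\preceq N$ and $A\cup B_i\preceq N$ for all $i$. We speak of a $(\kappa,\Delta)$-decomposition or $(\kappa,\Delta)$-model decomposition when the base and every piece have size at most $\kappa$.
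\end{definition}

From now on $\Delta$ is always reasonable. Note that the restriction of a congruence to a subset is a congruence.

A formula is \emph{mutually algebraic} if, for some $m<\omega$, no element occurs in more than $m$ of its solutions. A theory is \emph{mutually algebraic} if in each of its models every formula is equivalent to a boolean combination of mutually algebraic formulas, with parameters allowed. In a monster model $\Mon$ of a complete theory, write $c\approx_Ad$ if $\acl(Ac)=\acl(Ad)$. One class of $\approx_A$ is $\acl(A)$, if this is non-empty, and we call the others the \emph{components} over $A$. Our results on theories use the following two facts.

\begin{fact}[{\cite[Theorems 3.1, 3.3]{BL}}]\label{fact:BL}
If $T$ is mutually algebraic, then its models have $(|T|,\Delta)$-model decompositions for every $\Delta$. Otherwise, the cardinals $\rtp_\QF(N,M)$ for $M\preceq N\models T$ are unbounded.
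\end{fact}

\begin{fact}[{\cite[Theorem 3.3]{JSL}}]\label{fact:wm}
A complete mutually algebraic theory with infinite models is weakly minimal and trivial. In particular, it is stable, and for every $A$ the $\approx_A$-classes are forking-independent over $A$.
\end{fact}

We begin by showing how to improve a given decomposition. The first lemma is a version of \cite[Proposition 4.4]{JSL}.

\begin{lemma}\label{lem:swap}
Let $\{B_i:i\in I\}$ be a $\Delta$-decomposition of $N$ over $A$, and let the possibly infinite tuple $\bbar_i$ enumerate $B_i$ without repetitions. If $\pi$ is a permutation of $I$ with $\bbar_{\pi(i)}\equiv_A^\Delta\bbar_i$ for all $i$, then the map fixing $A$ and sending each $\bbar_i$ to $\bbar_{\pi(i)}$ is an automorphism.
\end{lemma}

\begin{proof}
It sends every tuple of distinct elements of $N\setminus A$ to a $\sim_\Delta$-equivalent one, so it preserves quantifier-free types over $A$.
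\end{proof}

\begin{lemma}\label{lem:upgrade}
Let $\{B_i:i\in I\}$ be a $(\kappa,\Delta)$-decomposition of $N$ over $A$, where $\kappa\ge|L|$. After moving at most $2^\kappa$ pieces into the base, it becomes a $\Delta'$-model decomposition of every reduct of $N$, including $N$ itself, for every reasonable $\Delta'$ in the language of the reduct. If $\Delta=\FO$, it suffices to move at most $\rtp(N,A)+\aleph_0$ pieces.
\end{lemma}

\begin{proof}
We color the tuples without repetitions that lie in a single piece. In general, fix enumerations $\bbar_i$ of length $|B_i|$, and color $\cbar\subseteq B_i$ by $\tp_\Delta(\bbar_i/A)$ together with the positions of $\cbar$ in $\bbar_i$. This uses at most $2^\kappa$ colors. If $\Delta=\FO$, color $\cbar$ by $\tp(\cbar/A)$ instead. By Lemma \ref{lem:swap} in the first case, and the congruence property in the second,
\begin{equation}\label{eq:color}
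\text{if $\cbar\subseteq B_i$ and $\dbar\subseteq B_j$ have the same color, then }\cbar\equiv_{N\setminus(B_i\cup B_j)}\dbar.
\end{equation}
For each color, move $\aleph_0$ pieces in which it occurs, or all of them if there are only finitely many. Call the new base $M$. Every color occurring in a remaining piece occurs in infinitely many moved pieces. We use only this and \eqref{eq:color}, which passes to reducts.

Let $X$ be $M$ or some $M\cup B_i$. If $\ebar\subseteq X$ and $c\notin X$, take $c'$ of the same color as $c$ in a moved piece missing $\ebar$. Then $c'\equiv_{\ebar}c$, so $X\preceq N$ by the Tarski--Vaught test.

Now let $\cbar\sim_{\Delta'}\dbar$ over $M$, with blocks $\cbar_k,\dbar_k$ for $k<n$, and let $\mbar\subseteq M$. Choose $\cbar_k',\dbar_k'$ with the colors of $\cbar_k,\dbar_k$ in $2n$ distinct moved pieces missing $\mbar$. Replacing one block at a time gives $\cbar\equiv_{\mbar}\cbar'$ and $\dbar\equiv_{\mbar}\dbar'$. If $\ebar\subseteq M$ lists $\mbar$, the $\dbar'_j$ with $j<k$, and the $\cbar'_j$ with $j>k$, then
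\[
\cbar_k'\equiv_{\ebar}\cbar_k\equiv_{\ebar}^{\Delta'}\dbar_k\equiv_{\ebar}\dbar_k'.
\]
Thus $\cbar'\equiv_{\mbar}^{\Delta'}\dbar'$, again one block at a time, and so $\cbar\equiv_{\mbar}^{\Delta'}\dbar$.
\end{proof}

We turn to building decompositions. Through Lemma \ref{lem:thin}, fix $\Delta\in\{\QF,\FO\}$, a $(\mu,\Delta)$-bounded structure $N$, and a cardinal $\kappa$ with $\mu<\kappa<|N|$. All tuples are from $N$, all types are $\Delta$-types, and $\equiv$ means $\equiv^\Delta$.

\begin{definition}
A subset of $N$ is \emph{small} if it has size at most $\kappa$. A set of $n$-tuples is \emph{large} if no small set meets all of its members, and a type is large if its set of realizations is. A complete type over $N$ is \emph{generic} if its restriction to every small set is large. We count the type of the empty tuple as generic.
\end{definition}

A union of at most $\kappa$ sets that are not large is not large.

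\begin{lemma}\label{lem:generic}
There are at most $\mu$ generic types. Every small $X$ is contained in a small $X^*\preceq N$ such that each tuple disjoint from $X^*$ realizes the restriction to $X$ of a generic type.
\end{lemma}

\begin{proof}
Take a small $Y\preceq N$ containing $X$. At most $\mu$ types over $X$ are realized outside $Y$, and they include all the large ones. Enlarge $Y$ to a small $X^*\preceq N$ meeting every realization of those among them that are not large. Then each tuple disjoint from $X^*$ has a large type over $X$. Consequently, any large type over a subset of $X$ extends to a large type over $X$.

We claim there is a small $Z$ such that each large type over $Z$ has only one large extension to each small superset. If not, build an increasing chain $(Z_\alpha:\alpha<\mu^+)$ of small sets such that, for each $\alpha$, some type over $Z_\alpha$ has two large extensions to $Z_{\alpha+1}$. The union is small, so there are at most $\mu$ large types over it, and their restrictions to some $Z_\alpha$ are distinct. But the two types over $Z_{\alpha+1}$ extend to distinct large types over the union that agree on $Z_\alpha$, a contradiction.

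Thus every large type over a small superset of $Z$ has exactly one generic extension. Both assertions follow.
\end{proof}

Let $P$ be the set of generic types, and fix a set $A_0$ of size at most $\mu$ over which they have distinct restrictions. Call a set $X\supseteq A_0$, of any size, \emph{closed} if every tuple $\cbar$ disjoint from $X$ realizes $p|X$ for some $p\in P$. This $p$ is determined by the type of $\cbar$ over $A_0$, and we denote it by $p_{\cbar}$. In particular,
\begin{equation}\label{eq:closed}
\text{if $\cbar,\dbar$ are disjoint from a closed set $X$ and $\cbar\equiv_{A_0}\dbar$, then $\cbar\equiv_X\dbar$.}
\end{equation}
The second half of the next lemma takes the place of triviality of algebraic closure.

\begin{lemma}\label{lem:union}
Every small set is contained in a small closed elementary substructure. The union of any non-empty family of small closed sets is closed.
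\end{lemma}

\begin{proof}
For a small $X\supseteq A_0$, consider the union of the chain $X\subseteq X^*\subseteq X^{**}\subseteq\cdots$. A tuple disjoint from it realizes the restriction of a generic type to each term, and it is the same generic type each time. So the union is closed.

Directed unions of closed sets are closed for the same reason, so it remains to treat two small closed sets $X,Y$. Let $\cbar$ be disjoint from $X\cup Y$, and let $\cbar'$ realize $p_{\cbar}|(X\cup Y)$. Then $\cbar'$ is also disjoint from $X\cup Y$, and $\cbar\equiv_Y\cbar'$. Hence for every $\dbar\subseteq Y\setminus X$ we have $\cbar\dbar\equiv_{A_0}\cbar'\dbar$, and so $\cbar\dbar\equiv_X\cbar'\dbar$ by \eqref{eq:closed}. Therefore $\cbar\equiv_{X\cup Y}\cbar'$.
\end{proof}

Suppose $\bbar$ is disjoint from a small closed set $X$, and $p\in P$. Put $\bbar*p=p_{\bbar\abar}$, where $\abar$ realizes $p|X\bbar$. This is determined by $p|A_0\bbar$, so it does not depend on $X$ or $\abar$.

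A \emph{ladder} of length $\lambda$ consists of a formula $\phi(\xbar,\ybar)$ from $\Delta$, with parameters allowed, and tuples $\abar_i,\bbar_i$ for $i<\lambda$, all pairwise disjoint, such that $N\models\phi(\abar_i,\bbar_j)$ if and only if $i\le j$.

\begin{lemma}\label{lem:decomp}
Suppose there is no ladder of length $\kappa^+$. Then there is a small closed $A_1$ with the following property. Whenever $A\supseteq A_1$ is small and closed, and $N$ is covered by small closed sets $X_i\supseteq A$, there is a $\Delta$-decomposition of $N$ over $A$ with each piece contained in some $X_i\setminus A$. In particular, $N$ has a $(\kappa,\Delta)$-decomposition.
\end{lemma}

\begin{proof}
Fix a small closed $Z$. For $p,q,s\in P$, let $S(p,q,s)$ be the set of tuples $\abar$ disjoint from $Z$ with $p_{\abar}=p$ and $\abar*q=s$. For each $p,q$, at least one of these sets is large.

Suppose $S(p,q,s)$ and $S(q,p,r)$ are both large. Choose $\abar_i\in S(p,q,s)$ and $\bbar_i\in S(q,p,r)$ for $i<\kappa^+$, in the order $\abar_0,\bbar_0,\abar_1,\dots$, each outside a small closed set containing all the earlier tuples. Then $p_{\abar_i\bbar_j}=s$ if $i\le j$, while $p_{\bbar_j\abar_i}=r$ if $j<i$. A formula over $A_0$ distinguishing the generic types $s(\xbar,\ybar)$ and $r(\ybar,\xbar)$ would give a ladder, so these types are equal. It follows that exactly one $s$ makes $S(p,q,s)$ large. Call it $p\otimes q$. Viewing types as sets of formulas in disjoint tuples of variables, we have also shown that $p(\xbar)\otimes q(\ybar)=q(\ybar)\otimes p(\xbar)$.

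Let $A_1\supseteq Z$ be a small closed set meeting every member of every $S(p,q,s)$ that is not large. If $X\supseteq A_1$ is closed, $\abar\subseteq X\setminus A_1$, and $\bbar$ is disjoint from $X$, then
\begin{equation}\label{eq:prod}
p_{\abar\bbar}=\abar*p_{\bbar}=p_{\abar}\otimes p_{\bbar}.
\end{equation}
This implies associativity. Indeed, given $p,q,r\in P$, choose small closed sets $A_1\subseteq X\subseteq Y$ and tuples $\abar\subseteq X\setminus A_1$, $\bbar\subseteq Y\setminus X$, $\cbar\subseteq N\setminus Y$ with these generic types. By \eqref{eq:prod}, both $(p\otimes q)\otimes r$ and $p\otimes(q\otimes r)$ equal $p_{\abar\bbar\cbar}$. So a finite product does not depend on the order or bracketing of its factors.

Now index the sets $X_i$ by ordinals, and let $Y_i=A\cup\bigcup_{j<i}X_j$, which is closed by Lemma \ref{lem:union}. Take as pieces the non-empty sets $X_i\setminus Y_i$. If $\cbar$ has blocks $\cbar_1,\dots,\cbar_n$, listed in the order of their pieces, then \eqref{eq:prod} gives $p_{\cbar}=p_{\cbar_1}\otimes\dots\otimes p_{\cbar_n}$. This depends only on the pattern of $\cbar$ and the types of its blocks over $A$. Since $\cbar$ realizes $p_{\cbar}|A$, the partition is a congruence.
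\end{proof}

To exclude ladders, and to shrink the pieces, we need a supply of sparse elementary substructures. Given a family $\mathcal W$ of subsets of $\mu^+$, call $S\subseteq\mu^+$ \emph{$\mathcal W$-admissible} if, whenever $W\in\mathcal W$ and $\alpha\in\{0\}\cup\{i+1:i\in S\}$, the least element of $W\setminus\alpha$ belongs to $S$ if it exists.

\begin{lemma}\label{lem:thin}
Suppose $\Delta=\FO$. Let $(M_i:i<\mu^+)$ be a continuous increasing chain of small closed elementary substructures, and put $D_i=M_{i+1}\setminus M_i$. There are sets $C\subseteq M_0$ and $C_i\subseteq D_i$ of size at most $\mu$, containing any prescribed subsets of size at most $\mu$, and a family $\mathcal W$ of size at most $\mu$, such that
\[
N_S:=C\cup\bigcup_{i\in S}C_i\preceq N
\]
for every $\mathcal W$-admissible $S$.
\end{lemma}

\begin{proof}
As $|P|\le\mu$, we can close off the prescribed sets in $\omega$ steps so that the following hold for all $p\in P$.
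\begin{enumerate}
\item[(a)] If $\ebar\subseteq C$, $\psi$ is an $L$-formula, and $\psi(c,\ebar,\xbar)\in p$ for some $c\in M_0$, then this holds for some $c\in C$.
\item[(b)] If $\ebar\subseteq C_i$, possibly empty, and $c\in D_i$, then $(c'\ebar)*p=(c\ebar)*p$ for some $c'\in C_i$.
\end{enumerate}
Let $\mathcal W$ consist of the sets $W_{p,r}=\{j: c*p=r\text{ for some }c\in D_j\}$, for $p,r\in P$.

We apply the Tarski--Vaught test. Suppose $\ebar\subseteq N_S$ and $N\models\psi(c,\ebar)$. Since $\bigcup_iM_i\preceq N$, we may take $c$ in this union. If $c\in M_0$, then (a) gives a witness in $C$, because the part of $\ebar$ outside $M_0$ realizes the restriction to $M_0$ of a generic type.

So let $c\in D_j$. Split $\ebar$ into $\ebar^-\subseteq M_j$, $\ebar^0\subseteq D_j$, and $\ebar^+\subseteq N\setminus M_{j+1}$, and let $p=p_{\ebar^+}$. There are $k\le j$ in $S$ and $c'\in C_k$ such that
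\[
\ebar^-\subseteq M_k\qquad\text{and}\qquad (c'\ebar^0)*p=(c\ebar^0)*p.
\]
Indeed, if $j\in S$, take $k=j$ and use (b). If $j\notin S$, then $\ebar^0$ is empty. Let $\alpha\le j$ be least with $\ebar^-\subseteq M_\alpha$. Either $\alpha=0$ or $\alpha=i+1$ with $i\in S$, so $k=\min(W_{p,c*p}\setminus\alpha)$ lies in $S$. We have $k\le j$, and (b) again supplies $c'$.

Since $\ebar^+$ realizes $p|M_{j+1}$, we get $c\ebar^0\ebar^+\equiv_{A_0}c'\ebar^0\ebar^+$. Both tuples are disjoint from $M_k$, so by \eqref{eq:closed} they have the same type over $\ebar^-$. Hence $N\models\psi(c',\ebar)$.
\end{proof}

Our last two lemmas provide structures without decompositions. In the first, an algebra is coded so that quantifier-free formulas cannot see it.

\begin{lemma}\label{lem:forest}
Let $\mu$ be infinite and $\theta\in\{\mu^+,\mu^{++}\}$. Suppose $\mathcal F$ is a set of at most $\mu$ finitary operations on $\theta$ such that every subalgebra of size greater than $\mu$ is an initial segment. Then some $(\mu,\QF)$-bounded structure has no $(\lambda,\QF)$-decomposition for any $\lambda<\theta$.
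\end{lemma}

\begin{proof}
Choose distinct sets $s_\gamma\subseteq\mu$ for $\gamma<\mu^+$, and distinct sets $t_\beta\subseteq\mu^+$ for $\beta<\theta$, with $t_\gamma=\{\gamma\}$ when $\gamma<\mu^+$. A \emph{$\beta$-tree} has a root with one child for each $\gamma\in t_\beta$, and the child for $\gamma$ has one child with label $\alpha$ for each $\alpha\in s_\gamma$.

Let $N$ be the following disjoint union of trees. For each $\beta<\theta$ take a $\beta$-tree, and identify its root with $\beta$. For each true equation $f(\beta_1,\dots,\beta_n)=\beta_0$ with $f\in\mathcal F$, take a new $\beta_k$-tree for each $k\le n$, and let a relation $R_f$ hold of the tuple of their roots. Besides the $R_f$, the language has the order on $\theta$, the parent relation, a unary predicate for each label, and the binary relation of having the same label.

Two nodes of depth one correspond to the same $\gamma$ exactly when their children have the same labels, which is first-order. Comparing children once more, it is first-order that two roots correspond to the same $\beta$. So the map sending a root to its $\beta\in\theta$ is definable, and since $t_\gamma=\{\gamma\}$, so is the map sending a node of depth one to its $\gamma\in\theta$. It follows that every $f\in\mathcal F$ is $\emptyset$-definable. Also, each node is interdefinable with a finite tuple from $\theta$, namely the ordinals for which its tree was introduced, together with the relevant $\gamma<\mu^+$ if the node is not a root.

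Let $M\preceq N$. Then $M$ is closed under parents and contains every $R_f$-tuple that it meets. So the quantifier-free type over $M$ of a tuple outside $M$ is determined by three things: its quantifier-free type over $\emptyset$, those parents of its entries that lie in $M$, and the cuts in the well-order $M\cap\theta$ of its entries from $\theta$. For the first there are at most $\mu$ possibilities, as a tuple satisfies only finitely many atomic formulas. If $|M|\le\mu$, the same bound holds for the other two. If $|M|>\mu$, then $M\cap\theta$ is a subalgebra of size greater than $\mu$, hence an initial segment including $\mu^+$. Then $M$ is closed under children, so there are no such parents and there is at most one cut. Thus $N$ is $(\mu,\QF)$-bounded.

Finally, consider a partition whose base and pieces have size at most $\lambda$, where we may assume $\mu\le\lambda<\theta$. The elements of $\theta$ realize at most $\lambda$ quantifier-free types over the base, so some $\beta<\beta'$ in different pieces realize the same one. Then $(\beta,\beta')\sim_\QF(\beta',\beta)$, and the partition is not a congruence.
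\end{proof}

\begin{lemma}\label{lem:EM}
Suppose $T$ is not mutually algebraic and $\lambda\ge|T|$. Then $T$ has a model of size $\lambda$ in which, for every $\Delta$, each $\Delta$-decomposition has a base or a piece of size $\lambda$.
\end{lemma}

\begin{proof}
By Fact \ref{fact:BL}, there are $M\preceq M'\models T$ with $\rtp_\QF(M',M)>2^{|T|}$. So for some quantifier-free $\phi(\xbar;\ybar)$, the tuples from $M'\setminus M$ realize infinitely many $\phi$-types over $M$. Choose $\cbar_i\subseteq M'\setminus M$ and $\bbar_i\subseteq M$ for $i<\omega$ such that $\phi(\cbar_i,\bbar_i)\leftrightarrow\neg\phi(\cbar_k,\bbar_i)$ whenever $i<k$. To do this, split the remaining types by some $\bbar_i$, keep an infinite side, and take $\cbar_i$ from the other.

As $\cbar_i$ is disjoint from $M\preceq M'$, each formula in $\tp(\cbar_i/M)$ has infinitely many pairwise disjoint solutions. So in an elementary extension of a Skolemization of $M$ there are $\lambda$-sequences $e_i=(\bbar_i,(\abar_{i,j})_{j<\lambda})$, for $i<\omega$, such that
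\begin{enumerate}
\item[(a)] for each $i$, the tuples $\abar_{i,j}$ are pairwise disjoint;
\item[(b)] $\phi(\abar_{i,j},\bbar_i)\leftrightarrow\neg\phi(\abar_{k,j},\bbar_i)$ for all $j$ and all $i<k$.
\end{enumerate}
By Ramsey's theorem and compactness, there is an indiscernible sequence $(e_i:i<\lambda)$ in the Skolemized language satisfying (a) and (b). Let $N$ be the $L$-reduct of its Skolem hull. Then $|N|=\lambda$.

Suppose $N$ has a $\Delta$-decomposition whose base $A$ and pieces all have size less than $\lambda$. Then $A$ lies in the hull of $\{e_i:i\in J\}$ for some $J$ with $|J|<\lambda$. Choose a finite interval $U\subseteq\lambda\setminus J$ with more elements than there are partitions of $\xbar$. Let $Z$ be the union of $A$ and the pieces meeting some $\bbar_i$ with $i\in U$. As $|Z|<\lambda$, by (a) there is $j$ such that $\abar_{i,j}$ misses $Z$ for all $i\in U$. These tuples have the same type over $A$ by indiscernibility, and two of them, with indices $i<k$, have the same pattern. If $\bbar$ lists the entries of $\bbar_i$ outside $A$, then after deleting repetitions we have $\abar_{i,j}\bbar\sim_\Delta\abar_{k,j}\bbar$. So these have the same quantifier-free type over $A$, contradicting (b).
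\end{proof}

\section{Main results}

We first treat individual structures, and then return to theories.

\begin{theorem}\label{thm:main}
Let $N$ be any $L$-structure.
\begin{enumerate}
\item If $N$ is $\mu$-bounded, then it has a partition, with base of size at most $\mu^+$ and pieces of size at most $\mu$, that is a $\Delta$-model decomposition for every reasonable $\Delta$.
\item If $N$ has a $(\kappa,\Delta)$-decomposition with $\kappa\ge|L|$, then it has a $(2^\kappa,\Delta')$-model decomposition for every reasonable $\Delta'$, and it has a $2^\kappa$-bounded expansion.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $|N|\le\mu^+$, take $N$ as the base. Otherwise we use Lemmas \ref{lem:generic}--\ref{lem:thin} with $\Delta=\FO$ and $\kappa=\mu^+$. The chains below exist by Lemma \ref{lem:union}.

We first show there is no ladder of length $\mu^{++}$. Suppose there is one, with formula $\phi$. A small set meets at most $\mu^+$ of its tuples. So we can build a chain as in Lemma \ref{lem:thin}, with the parameters of $\phi$ in $M_0$, along with a subsequence $(\abar_i,\bbar_i:i<\mu^+)$ of the ladder such that $\abar_i\bbar_i\subseteq D_i$. Apply that lemma with the parameters in $C$ and with $\bbar_i\subseteq C_i$.

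The least $\mathcal W$-admissible set has size at most $\mu$. If $S$ is admissible of size at most $\mu$ and $j>\sup S$, then the least admissible set containing $S\cup\{j+1\}$ has size at most $\mu$ and no new element $\le j$. Iterating, with unions at limits, we obtain an admissible $S$ and an increasing sequence $(j_\xi:\xi<\mu^+)$ with $j_\xi\notin S$ and $j_\xi+1\in S$. The tuples $\abar_{j_\xi}$ are disjoint from $N_S\preceq N$. For $\xi<\eta$, the formula $\phi(\xbar,\bbar_{j_\xi+1})$ holds of $\abar_{j_\xi}$ and fails of $\abar_{j_\eta}$. So $\rtp(N,N_S)>\mu$, a contradiction.

Let $A_1$ be given by Lemma \ref{lem:decomp}. We next claim there is a small closed $A\supseteq A_1$ such that each $b\in N$ lies in a closed $X\supseteq A$ with $|X\setminus A|\le\mu$. If not, build a chain as in Lemma \ref{lem:thin} with $A_1\subseteq M_0$ and with $b_i\in D_i$ witnessing the failure of the claim for $A=M_i$. Apply that lemma with $A_0\subseteq C$ and $b_i\in C_i$, and let $M=N_S$ for $S=\mu^+$.

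For each $i$, the set $M_i\cup C_i$ is not closed, so some $\abar_i$ disjoint from it fails to realize $p_i|M_iC_i$, where $p_i=p_{\abar_i}$. The part of $\abar_i$ outside $M_{i+1}$ has a large type over $M_{i+1}$, so we may replace it by another realization that misses the small set $M$. Thus we may assume that $\abar_i$ is disjoint from $M$.

Already $p_i|A_0C_i$ is not realized by $\abar_i$. For otherwise, taking $\abar$ to realize $p_i|M_{i+1}$, we would have $\abar_i\cbar\equiv_{A_0}\abar\cbar$ for all $\cbar\subseteq C_i$, and \eqref{eq:closed} would give $\abar_i\equiv_{M_iC_i}\abar$. Now if $i<j$ and $\abar_i\equiv_M\abar_j$, then $p_i=p_j$ since $A_0\subseteq M$. This is impossible, as $\abar_j$ realizes $p_j$ over $M_j\supseteq A_0\cup C_i$. So $\rtp(N,M)>\mu$, a contradiction, and the claim is proved.

Lemma \ref{lem:decomp} now gives an $\FO$-decomposition over $A$ with pieces of size at most $\mu$. Since $A$ is closed, $\rtp(N,A)\le\mu$, and we finish by Lemma \ref{lem:upgrade}.

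(2) The first assertion is Lemma \ref{lem:upgrade}. For the second, enumerate each piece $B_i$ as $\bbar_i$, of length $|B_i|$. Name the elements of the base $A$. For $\alpha<\kappa$, add a unary function that sends every element of $B_i$ to the $\alpha$th entry of $\bbar_i$ when this exists, and fixes all other elements. The maps of Lemma \ref{lem:swap} are automorphisms of this expansion, and each of its elementary substructures $M$ is a union of $A$ and some pieces. So the type over $M$ of a tuple outside $M$ is determined by its pattern, the types $\tp_\Delta(\bbar_i/A)$ of the pieces containing its blocks, and the positions of its entries in these pieces. There are at most $2^\kappa$ possibilities.
\end{proof}

Lemma \ref{lem:thin} needed full types, and for quantifier-free types the outcome is different. Let $\CC(\mu)$ be the statement that every structure with universe $\mu^{++}$, in a language of size at most $\mu$, has an elementary substructure $M$ with $|M|=\mu^+$ and $|M\cap\mu^+|\le\mu$. Then $\CC(\aleph_0)$ is Chang's conjecture, which fails in the constructible universe and is consistent relative to large cardinals (see \cite{Kan}).

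\begin{theorem}\label{thm:qf}
Let $\mu$ be infinite. The least $\kappa$ such that every $(\mu,\QF)$-bounded structure has a $(\kappa,\QF)$-decomposition is $\mu^+$ if $\CC(\mu)$ holds, and $\mu^{++}$ if it fails.
\end{theorem}

\begin{proof}
Let $N$ be $(\mu,\QF)$-bounded. By Lemma \ref{lem:decomp}, to get a $(\kappa,\QF)$-decomposition for $\kappa>\mu$ it suffices to exclude quantifier-free ladders of length $\kappa^+$. Products and sums below are ordinal.

Given a ladder of length $\mu^{+++}$, take $M\preceq N$ of size $\mu^+$ containing its parameters and $\bbar_{\mu^{++}\cdot\xi}$ for all $\xi<\mu^+$. For each $\xi<\mu^+$, some $\abar_i$ with $\mu^{++}\cdot\xi<i<\mu^{++}\cdot(\xi+1)$ is disjoint from $M$. These tuples have distinct quantifier-free types over $M$, a contradiction. So $\mu^{++}$ always suffices.

Assume $\CC(\mu)$, and suppose there is a ladder of length $\mu^{++}$. Take an elementary substructure of size $\mu^{++}$ containing it and its parameters, and identify its universe with $\mu^{++}$. Add constants for the parameters, functions sending $\xi$ to the entries of $\bbar_{\mu^+\cdot\xi}$, and a function sending each entry of $\abar_{\mu^+\cdot\xi+\gamma}$ to $\gamma$, for $\xi<\mu^{++}$ and $\gamma<\mu^+$. Let $M$ be given by $\CC(\mu)$, and pick a non-zero $\gamma\in\mu^+\setminus M$. The tuples $\abar_{\mu^+\cdot\xi+\gamma}$ for $\xi\in M$ are disjoint from $M$, and those for $\xi<\eta$ are distinguished by $\bbar_{\mu^+\cdot\eta}\subseteq M$. Again we have $\mu^+$ types, a contradiction. So $\mu^+$ suffices.

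For the lower bounds we use Lemma \ref{lem:forest}. Choose unary operations $f_\alpha$ on $\mu^+$, for $\alpha<\mu$, with $\beta\subseteq\{f_\alpha(\beta):\alpha<\mu\}$ for all $\beta<\mu^+$. Every subalgebra is an initial segment, so no $\kappa<\mu^+$ suffices. If $\CC(\mu)$ fails, take Skolem functions for a counterexample, the $f_\alpha$ extended arbitrarily to $\mu^{++}$, and a binary $g$ with $\beta\subseteq\{g(\beta,\gamma):\gamma<\mu^+\}$ for all $\beta<\mu^{++}$. A subalgebra of size greater than $\mu$ contains one of size $\mu^+$, and so meets $\mu^+$ in an unbounded set. By the $f_\alpha$ it includes $\mu^+$, and then by $g$ it is an initial segment. So $\mu^+$ does not suffice.
\end{proof}

In particular, the equivalence between decompositions and type-counting extends to classes that need not be elementary.

\begin{corollary}
The following are equivalent for any class $\mathcal K$ of $L$-structures.
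\begin{enumerate}
\item For some $\kappa$ and some $\Delta$, each $N\in\mathcal K$ has a $(\kappa,\Delta)$-decomposition.
\item For some $\kappa$ and all $\Delta$, each $N\in\mathcal K$ has a $(\kappa,\Delta)$-model decomposition.
\item For some $\mu$, each $N\in\mathcal K$ has a $\mu$-bounded expansion.
\item For some $\mu$, each $N\in\mathcal K$ has a $(\mu,\QF)$-bounded expansion.
\end{enumerate}
\end{corollary}

\begin{proof}
Both $(2)\Ra(1)$ and $(3)\Ra(4)$ are trivial, and $(1)\Ra(3)$ is Theorem \ref{thm:main}(2). For $(4)\Ra(2)$, apply Theorem \ref{thm:qf} and then Lemma \ref{lem:upgrade} to the expansions.
\end{proof}

\begin{remark}\label{rem:sharp}
The cardinals in Theorem \ref{thm:main} cannot be lowered in general.
\begin{enumerate}
\item Knight \cite{Kn} constructed a complete $L_{\omega_1\omega}$-sentence, in a countable language, with a model $N$ of size $\aleph_1$ that carries a linear order and unary functions $f_n$ such that every predecessor of any $a$ is some $f_n(a)$. By completeness, $N$ realizes only countably many types over $\emptyset$. Every countable set is bounded above, hence in the definable closure of one element, so only countably many types are realized over it. The only uncountable substructure is $N$. Thus $N$ is $\aleph_0$-bounded. It has no $(\aleph_0,\Delta)$-decomposition for any $\Delta$, as some $a<b$ in different pieces would have the same type over the base. So $\mu^+$ cannot be replaced by $\mu$ when $\mu=\aleph_0$.

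\item A free action of a group of size $\mu$, with a function symbol for each group element, is $\mu$-bounded however many orbits it has. The pieces of a model decomposition are unions of orbits, so have size at least $\mu$.

\item Equip a set of size $2^\kappa$ with $\kappa$ unary predicates separating its points and an injective binary function $h$. The singletons form a $(\kappa,\Delta)$-decomposition for every $\Delta$. But a model decomposition has at most one piece, since an elementary substructure containing $h(b,c)$ contains $b$ and $c$. So the base or the piece has size $2^\kappa$. Moreover, no expansion is $\mu$-bounded for $\mu<2^\kappa$, since distinct points have distinct types.
\end{enumerate}
\end{remark}

For theories, a single cardinality decides mutual algebraicity. A structure of size at most $\kappa$ trivially has a $(\kappa,\Delta)$-decomposition, so the $\kappa^+$ below is optimal.

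\begin{theorem}\label{thm:one}
The following are equivalent for a possibly incomplete theory $T$.
\begin{enumerate}
\item $T$ is mutually algebraic.
\item For some $\kappa\ge|T|$ and some $\Delta$, every model of size $\kappa^+$ has a $(\kappa,\Delta)$-decomposition.
\item For some $\lambda\ge|T|$, every model of size $\lambda$ has, for some $\Delta$, a $\Delta$-decomposition whose base and pieces each have size less than $\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fact \ref{fact:BL} gives $(1)\Ra(2)$, taking $\lambda=\kappa^+$ gives $(2)\Ra(3)$, and Lemma \ref{lem:EM} gives $(3)\Ra(1)$.
\end{proof}

We now prescribe the base. Let $T$ be complete with infinite models, let $\Mon$ be a monster model, and let $A\subset\Mon$ be a set of parameters. Models are elementary substructures of $\Mon$. The question at the end of \cite{BL} is the case $A=\emptyset$, where an incomplete theory can be handled one completion at a time.

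\begin{theorem}\label{thm:base}
Let $\lambda>\kappa\ge|T|+|A|$. For each reasonable $\Delta$, the following are equivalent. In particular, they do not depend on $\kappa$ or $\lambda$.
\begin{enumerate}
\item Every model containing $A$ has a $(\kappa,\Delta)$-decomposition over $A$.
\item Every model of size $\lambda$ containing $A$ has a $(\kappa,\Delta)$-decomposition over $A$.
\item Every finite $F\subset\Mon\setminus A$ carries a $\Delta$-congruence over $A$ refining $\approx_A$.
\item $T$ is mutually algebraic, and the components over $A$, together with some partition of $\acl(A)\setminus A$, form a $\Delta$-congruence over $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly $(1)\Ra(2)$. The $\approx_A$-classes have size at most $\kappa$, so $(4)\Ra(1)$ by restriction. Also, (2) implies that $T$ is mutually algebraic, by Theorem \ref{thm:one} applied after naming $A$ by constants.

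$(2)\Ra(3)$. Write $F=F_0\cup\dots\cup F_n$, where $F_0=F\cap\acl(A)$ and the other $F_k$ are the non-empty intersections of $F$ with components. Let $N\supseteq A$ be a model of size $\lambda$ containing, for each $k\ge1$, a Morley sequence of length $\kappa^+$ in the strong type of $F_k$ over $A$. The terms of each sequence lie in distinct components. Fix a $(\kappa,\Delta)$-decomposition of $N$ over $A$. Put $F_0'=F_0$, and successively choose a term $F_k'$ of the $k$th sequence that misses every piece and every component meeting $F_0'\cup\dots\cup F_{k-1}'$. On $F'=\bigcup_kF_k'$ the decomposition refines $\approx_A$. By Fact \ref{fact:wm} and the stationarity of strong types, $F'\equiv_AF$, so this congruence transfers to $F$.

$(3)\Ra(4)$. Each instance of the congruence condition concerns the restriction of the partition to a finite set. So by propositional compactness there is a $\Delta$-congruence $E$ on $\Mon\setminus A$ refining $\approx_A$. This gives (2), so $T$ is mutually algebraic.

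Call a component \emph{split} if it is not a single $E$-class. At most $2^\kappa$ components are split. Otherwise, infinitely many split components have enumerations with the same type over $A$ and the same $E$-pattern. Take $c,d$ in different classes of one of them. By Lemma \ref{lem:swap}, we can exchange the class of $c$ with the corresponding class of any of the others, while fixing $Ad$. This contradicts $c\in\acl(Ad)$.

Let $E'$ agree with $E$ on $\acl(A)\setminus A$ and have the components as its other classes. By the existence of non-forking extensions, any finite set can be moved off the split components by an automorphism fixing $\acl(A)$ pointwise. Such an automorphism preserves $E'$, and $E'$ agrees with $E$ on the image. Hence $E'$ is a $\Delta$-congruence.
\end{proof}

Full types give the weakest of these conditions, and it has a syntactic form. For $A=\emptyset$, clause (4) below says that the models of $T$ are interdefinable without parameters with structures that are MA-presented in the sense of \cite{cell}. The decomposition of such structures is studied there, and the point here is the converse.

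\begin{theorem}\label{thm:fo}
The following are equivalent.
\begin{enumerate}
\item The conditions of Theorem \ref{thm:base} hold for some reasonable $\Delta$.
\item The conditions of Theorem \ref{thm:base} hold for $\Delta=\FO$.
\item $T$ is mutually algebraic, and $\tp(\cbar/A)$ is stationary for every $\cbar$ disjoint from $\acl(A)$.
\item Every $L(A)$-formula is equivalent to a boolean combination of mutually algebraic $L(A)$-formulas.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly $(2)\Ra(1)$. Note that a tuple lies in one $\approx_A$-class if and only if it satisfies a mutually algebraic $L(A)$-formula. So under (4), the restriction of $\approx_A$ to $\Mon\setminus A$ is an $\FO$-congruence, which gives $(4)\Ra(2)$.

$(1)\Ra(3)$. Use the congruence from Theorem \ref{thm:base}(4). Let $M\supseteq A$ be a model, and let $\cbar',\cbar''$ realize any two non-forking extensions of $\tp(\cbar/A)$ to $M$. We may take them independent over $M$. Then the components meeting $\cbar'$ differ from those meeting $\cbar''$, and all of them miss $M$. An automorphism over $A$ sending $\cbar'$ to $\cbar''$ matches the two lists of components. By Lemma \ref{lem:swap}, exchanging the lists along this matching and fixing everything else is an automorphism. So $\cbar'\equiv_M\cbar''$, and $\tp(\cbar/A)$ is stationary.

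$(3)\Ra(4)$. By compactness, it suffices to show that $\cbar\equiv_A\dbar$ whenever corresponding subtuples of $\cbar$ and $\dbar$ satisfy the same mutually algebraic $L(A)$-formulas. By the note above, such tuples have the same $\approx_A$-pattern. The conjunction of a mutually algebraic formula with any formula in the same variables is mutually algebraic, so corresponding blocks have the same type over $A$. The blocks of each tuple are independent over $A$, and all but at most one of their types are stationary. Hence $\cbar\equiv_A\dbar$.
\end{proof}

In binary languages there is a similar criterion for $\QF$.

\begin{corollary}\label{cor:binary}
Let $L$ be relational of arity at most two, and let $\kappa\ge|T|$. All models of $T$ have $(\kappa,\QF)$-decompositions over $\emptyset$ if and only if, for each binary $R\in L$, there is a boolean combination $\psi(x,y)$ of one-variable quantifier-free formulas such that the symmetric difference of $R$ and $\psi$ is mutually algebraic. For a graph, this says that it or its complement has bounded degree.
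\end{corollary}

\begin{proof}
If such formulas exist, then $\approx_\emptyset$ is a $\QF$-congruence. Conversely, by Theorem \ref{thm:base}(4), the truth of $R(c,d)$ for $c\not\approx_\emptyset d$ depends only on the quantifier-free types of $c$ and of $d$. These pairs are defined by the negations of all mutually algebraic $L$-formulas in $x,y$. By compactness, $R$ agrees with some $\psi$ as above outside finitely many mutually algebraic relations.
\end{proof}

\begin{remark}
In higher arities, the choice of a partition of $\acl(\emptyset)$ in Theorem \ref{thm:base}(4) can encode any instance of propositional satisfiability. Given a finite set $\Sigma$ of non-empty clauses, form a structure from the following disjoint sets, each named by a unary predicate: an infinite set $U$, a singleton for each literal, and a three-element set $Q_v$ for each variable $v$. Fix $a\in U$. For each clause, with literals $\bar w$, add a relation holding only of $(a,\bar w)$. For each $q\in Q_v$, add a relation holding exactly of the tuples $(q,v,\neg v,u)$ with $u\in U$. Its theory always satisfies Theorem \ref{thm:fo} over $\emptyset$. However, its models all have $(\aleph_0,\QF)$-decompositions over $\emptyset$ if and only if $\Sigma$ is satisfiable.

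To see this, decompose an uncountable model, and take $u\in U$ whose piece lies in $U\setminus\{a\}$. The piece of $a$ meets each clause, as otherwise $(a,\bar w)\sim_\QF(u,\bar w)$. No piece contains both $v$ and $\neg v$, as otherwise $(q,v,\neg v,u)\sim_\QF(q',v,\neg v,u)$ for two distinct $q,q'\in Q_v$. So the literals in the piece of $a$ extend to a satisfying assignment. Conversely, given such an assignment, put $a$ and the true literals in one piece, and each false literal in its own. Put one element of $Q_v$ with $v$ and one with $\neg v$, and let all remaining pieces be singletons. Each relation is then determined by the pattern and the unary predicates, so this is a congruence.
\end{remark}

One case of optimality remains open. Theorem \ref{thm:qf} gives the best bound for each $\mu$, but for full types Remark \ref{rem:sharp} shows that a base of size $\mu^+$ is needed only when $\mu=\aleph_0$. Is it consistent that, for some uncountable $\mu$, every $\mu$-bounded structure has a $(\mu,\FO)$-decomposition?

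\end{document}
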